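\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\epsilon\varepsilon
\newcommand{\kk}{\Bbbk}
\newcommand{\Ainf}{A_{\infty}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqKS}{\stackrel{\varkappa}{=}}
\newcommand{\PhiGM}{\Phi^{\mathrm{GM}}}
\newcommand{\Phihga}{\Phi^{\mathrm{hga}}}
\newcommand{\AW}{\mathit{AW}}

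\begin{document}

\title{A short proof of the $\Ainf$ Eilenberg--Moore theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55R20; secondary 16E45, 55T20}

\begin{abstract}
  Franz has shown that the two-sided bar construction of homotopy Gerstenhaber algebras
  is naturally an $\Ainf$-algebra and that the Eilenberg--Moore map extends to an $\Ainf$-morphism.
  We give a short proof. It rests on the fact that the standard contraction
  of the acyclic bar construction is a map of comodules modulo the unit.
  The higher homotopies then satisfy the $\Ainf$-identities by construction,
  and Franz's closed formulas can be read off afterwards.

  A similar use of a contraction shows, without any comparison of signs,
  that the two standard strongly homotopy commutative structures on cochains are equal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tilde E$ be the pull-back of a Serre fibration $E\to B$ along a map $X\to B$.
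The Eilenberg--Moore theorem says that under mild hypotheses the canonical chain map
\begin{equation}
  \label{eq:em-map}
  \BB\bigl(C^{*}(X),C^{*}(B),C^{*}(E)\bigr) \to C^{*}(\tilde E)
\end{equation}
from the two-sided bar construction is a quasi-isomorphism.
The target is a differential graded algebra (dga), and one would like to see its product on the source.

What makes this possible is that cochain algebras are homotopy Gerstenhaber algebras (hgas).
Kadeishvili--Saneblidze~\cite{KS} used the hga operations to define a dga structure on the one-sided bar construction.
Carlson--Franz found a non-associative product on the two-sided one
and conjectured that it is part of an $\Ainf$-structure \cite[Thm.~A.5, Rem.~A.26]{CF}.
Franz proved this, in the following form \cite[Thms.~1.1 and~3.8, Prop.~3.10]{Franz:em}.

\begin{theorem}[Franz]
  \label{thm:main}
  Let $A'\leftarrow A\to A''$ be morphisms of hgas over a commutative ring~$\kk$.
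  \begin{enumroman}
  \item The Carlson--Franz product is the map~$m_{2}$ of an augmented $\Ainf$-structure on $\BB(A',A,A'')$.
  \item If $A'\to\tilde A\leftarrow A''$ are morphisms of hgas that agree on~$A$,
    then the map $a'\otimes\xi\otimes a''\mapsto a'\,\epsilon(\xi)\,a''$ extends to an augmented $\Ainf$-morphism
    \begin{equation*}
      f\colon\BB(A',A,A'')\Rightarrow\tilde A.
    \end{equation*}
  \end{enumroman}
  Both are natural and given by closed formulas in the hga operations.
  In particular, if \eqref{eq:em-map} is a quasi-isomorphism, then it extends to a quasi-isomorphism of $\Ainf$-algebras.
\end{theorem}

The purpose of this note is to give a simpler proof,
see Theorem~\ref{thm:two-sided} and Propositions~\ref{thm:morphism} and~\ref{thm:closed}.
The only earlier proof we know of is the one in~\cite{Franz:em}.
It starts from the closed formulas, determines the diagonals and differentials of a family of auxiliary maps~$h_{n}$,
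and then expands $d(m_{n})$ and matches the result term by term with the $\Ainf$-identity.

We need none of these calculations. The acyclic bar construction $P=\BB(A',A',\kk)$ is contractible modulo its unit.
Hence the $\Ainf$-identities on~$P$ can be solved one after the other, by inserting the contracting homotopy
into the last argument of the obstruction. The key point is that this operation preserves compatibility
with the coaction of~$\BB A'$ (Lemma~\ref{thm:colinear}).
It follows that $\BB(A',A,A'')$ is an $\Ainf$-subalgebra of the tensor product of~$P$ with the Kadeishvili--Saneblidze dga.
The same recursion produces the morphism~$f$.
Besides that dga, the proof uses no earlier result; even the fact that the Carlson--Franz product is a chain map comes out along the way.

The ingredients are not new. Solving $\Ainf$-identities inductively goes back to
Gugenheim--Munkholm~\cite{GugenheimMunkholm} and Kadeishvili~\cite{Kadeishvili}.
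Viewing a twisted tensor product as a cotensor product is classical, too, compare~\cite{EM,HMS}.
The two identities for the contraction that we use are recorded in~\cite[Lemma~3.2]{Franz:em},
and Franz notes that his maps~$m_{n}$ are compatible with the coaction \cite[Lemma~3.4]{Franz:em}.
Our contribution is to make this compatibility the inductive hypothesis, which removes the need for a verification.

A second result of~\cite{Franz:em} concerns strongly homotopy commutative (shc) structures.
It is independent of Theorem~\ref{thm:main}, but its proof can be shortened in a similar spirit.

\begin{theorem}[Franz]
  \label{thm:shc}
  For any simplicial set~$X$, the Gugenheim--Munkholm shc structure on~$C^{*}(X)$
  is equal to the one determined by the hga operations.
\end{theorem}

Section~\ref{sec:prelim} collects definitions and standard facts.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and applied to fibrations in Section~\ref{sec:em}.
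Section~\ref{sec:shc} contains the proof of Theorem~\ref{thm:shc}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Generalities and signs}

Our conventions are those of~\cite{Franz:em}. The ground ring~$\kk$ is commutative and unital, and no flatness is assumed.
A map~$u$ between complexes has differential $d(u)=d\,u-(-1)^{|u|}\,u\,d$; we call it a \emph{cycle} if $d(u)=0$.
All augmentations and counits are denoted by~$\epsilon$, and $\bar a=a-\epsilon(a)\,1$.
The symbol~$\eqKS$ means that each term is to be given its Koszul sign,
that is, the sign caused by permuting the variables and by moving maps past them from the left.

\subsection{Bar constructions}

For an augmented dga~$A$, let $\BB A$ be the reduced bar construction.
We write $\one=[\,]$ for the empty word, $\Delta\xi=\xi^{(1)}\otimes\xi^{(2)}$ for deconcatenation
and $t\colon\BB A\to A$ for the canonical twisting cochain, which sends $[a]$ to~$a$ and words of other lengths to~$0$.
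Note that $\epsilon\,t=0$.

Given morphisms of augmented dgas $A'\leftarrow A\to A''$, which we omit from the notation,
$\BB(A',A,A'')$ is the module $A'\otimes\BB A\otimes A''$ with differential
\begin{multline}
  d(a'\otimes\xi\otimes a'') \eqKS d_{\otimes}(a'\otimes\xi\otimes a'') \\
  + a'\,t(\xi^{(1)})\otimes\xi^{(2)}\otimes a'' - a'\otimes\xi^{(1)}\otimes t(\xi^{(2)})\,a'',
\end{multline}
where $d_{\otimes}$ is the tensor product differential.
It is a right dg $A''$-module with augmentation $\epsilon\otimes\epsilon\otimes\epsilon$,
and it contains the cocycle $e=1\otimes\one\otimes1$.

Suppose $A'=A$. For $x=a[a_{1}|\dots|a_{k}]a''$ we set
\begin{align}
  S\,x &= [\bar a|a_{1}|\dots|a_{k}]a''\in\BB(\kk,A,A''), \\
  \sigma\,x &= 1\otimes S\,x\in\BB(A,A,A''),
\end{align}
and we let $f_{1}\colon\BB(A,A,A'')\to A''$ be the chain map $a\otimes\xi\otimes a''\mapsto a\,\epsilon(\xi)\,a''$.
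These maps are right $A''$-linear, and $\sigma$ is the standard contraction:
\begin{equation}
  \label{eq:contraction}
  d(\sigma)(x)=x-e\cdot f_{1}(x),
  \qquad
  f_{1}\,\sigma=0,
  \qquad
  \sigma(1\otimes\xi\otimes a'')=0.
\end{equation}
To see the first identity, assume first $\epsilon(a)=0$. Then the terms of $d\sigma x+\sigma dx$ cancel in pairs,
except for the left twisting term~$x$ of~$d\sigma x$ and, if $k=0$, the right one, which is $-e\cdot f_{1}(x)$.
If $a=1$, then only the left twisting term of~$dx$ contributes. It gives $x$ for $k\ge1$ and is absent for $k=0$.

\subsection{Homotopy Gerstenhaber algebras}

An \emph{hga} is an augmented dga~$A$ together with a product on~$\BB A$ that makes it a dg bialgebra with unit~$\one$
and is such that $\EE(\xi,\eta)=t(\xi\eta)$ vanishes whenever $\xi$ has length at least~$2$.
The \emph{hga operations} are $E_{k}(a;b_{1},\dots,b_{k})=\pm\EE([a],[b_{1}|\dots|b_{k}])$.
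Normalized cochains on a pointed space or simplicial set form an hga in a natural way~\cite{GV}.

Let $A'\leftarrow A\to A''$ be morphisms of hgas.
By \cite[Cors.~6.2 and~7.2]{KS}, in the form of \cite[Prop.~7.6]{Franz:homog},
the complex $M=\BB(\kk,A,A'')$ is an augmented dga with unit $\one\otimes1$ and product
\begin{equation}
  \label{eq:KS}
  (\xi\otimes a)(\eta\otimes b) \eqKS
  \xi\eta^{(1)}\otimes\EE([\bar a],\eta^{(2)})\,b + \xi\eta\otimes\epsilon(a)\,b.
\end{equation}
This product is right $A''$-linear in the second factor.
Deconcatenation, followed by the map $\BB A\to\BB A'$, makes $M$ a left dg comodule,
\begin{equation}
  \rho\colon M\to\BB A'\otimes M,
  \qquad
  v\mapsto v^{(1)}\otimes v^{(2)}.
\end{equation}
Applying $\Delta\otimes1$ to~\eqref{eq:KS} and using that $\Delta$ is multiplicative and coassociative,
we see that $\rho$ is a morphism of dgas.

The \emph{Carlson--Franz product} on $\BB(A',A,A'')=A'\otimes M$, written as in~\cite[Sec.~3.1]{Franz:em}, is
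\begin{equation}
  \label{eq:CF}
  m_{2}(a\otimes v,b\otimes w) \eqKS
  a\,\epsilon(b)\otimes vw + a\,\EE\bigl(v^{(1)},S(b\otimes w^{(1)})\bigr)\otimes v^{(2)}w^{(2)},
\end{equation}
where $S$ is the map $\BB(A',A',\kk)\to\BB A'$.

\subsection{\texorpdfstring{$\Ainf$}{A-infinity}-algebras and morphisms}

An $\Ainf$-structure on a complex~$N$ consists of maps $m_{n}\colon N^{\otimes n}\to N$ of degree $2-n$, $n\ge2$,
satisfying $d(m_{n})=O_{n}$, where
\begin{equation}
  O_{n} = -\sum_{l=2}^{n-1}\sum_{i=0}^{n-l}(-1)^{i+l(n-i-l)}\,
  m_{n-l+1}\bigl(1^{\otimes i}\otimes m_{l}\otimes1^{\otimes(n-i-l)}\bigr).
\end{equation}
An $\Ainf$-morphism from~$N$ to a dga~$R$ with product~$\mu$ consists of maps $f_{n}\colon N^{\otimes n}\to R$
of degree $1-n$, $n\ge1$, satisfying $d(f_{n})=Q_{n}$, where
\begin{multline}
  Q_{n} = \sum_{l=1}^{n-1}(-1)^{l}\,\mu\,(f_{l}\otimes f_{n-l}) \\
  + \sum_{l=2}^{n}\sum_{i=0}^{n-l}(-1)^{i+l(n-i-l)}\,
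  f_{n-l+1}\bigl(1^{\otimes i}\otimes m_{l}\otimes1^{\otimes(n-i-l)}\bigr).
\end{multline}
A \emph{strict} morphism is a chain map commuting with all~$m_{n}$.

Fix a cocycle $e\in N$ of degree~$0$, and call a map on~$N^{\otimes n}$ \emph{normalized} if it vanishes as soon as one argument is~$e$.
The \emph{unit conditions} require that $e$ be a two-sided unit for~$m_{2}$, that $f_{1}(e)=1$,
and that $m_{3},m_{4},\dots$ and $f_{2},f_{3},\dots$ be normalized.
An $\Ainf$-algebra is \emph{augmented} if it satisfies the unit conditions and has a strict morphism~$\epsilon$ to~$\kk$ with $\epsilon(e)=1$.
A morphism is augmented if it satisfies the unit conditions, $\epsilon f_{1}=\epsilon$ and $\epsilon f_{n}=0$ for $n\ge2$.

The tensor product of an (augmented) $\Ainf$-algebra and an (augmented) dga is an (augmented) $\Ainf$-algebra via
\begin{equation}
  m_{n}(x_{1}\otimes v_{1},\dots,x_{n}\otimes v_{n}) \eqKS m_{n}(x_{1},\dots,x_{n})\otimes v_{1}\cdots v_{n}.
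\end{equation}

The next lemma is well known, compare \cite[App.~B]{LH} and~\cite{Burke}.

\begin{lemma}
  \label{thm:obstruction}
  \leavevmode
  \begin{enumroman}
  \item Let $n\ge3$. If $m_{2},\dots,m_{n-1}$ satisfy $d(m_{k})=O_{k}$ and the unit conditions,
    then $O_{n}$ is a normalized cycle.
  \item Let $n\ge2$, and let $N$ be an $\Ainf$-algebra satisfying the unit conditions.
    If $f_{1},\dots,f_{n-1}$ satisfy $d(f_{k})=Q_{k}$ and the unit conditions, then $Q_{n}$ is a normalized cycle.
  \end{enumroman}
\end{lemma}

\begin{proof}
  (i) Let $b$ be the coderivation of the tensor coalgebra on the desuspension of~$N$ with components $d,m_{2},\dots,m_{n-1}$.
  The coderivation~$b^{2}$ vanishes on words of length less than~$n$.
  On words of length~$n$ it therefore takes values in length~$1$, and there it is $\pm O_{n}$ up to desuspension.
  Now $b\,b^{2}=b^{2}\,b$ gives $d(O_{n})=0$.

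  If the $p$-th argument is~$e$, then only the two terms of~$O_{n}$ survive in which this~$e$ is itself an argument of~$m_{2}$.
  Their indices $(i,l)$ are $(p-2,2)$ and $(p-1,2)$ if $1<p<n$, they are $(0,2)$ and $(1,n-1)$ if $p=1$,
  and they are $(n-2,2)$ and $(0,n-1)$ if $p=n$.
  Both terms are $m_{n-1}$ applied to the other arguments, and their signs are opposite.

  (ii) Let $F$ be the map of tensor coalgebras with components $f_{1},\dots,f_{n-1}$,
  and let $b$ and~$b'$ be the differentials of its source and target.
  Argue as before with $D=Fb-b'F$ in place of~$b^{2}$, using $b'D+Db=0$.
  In the second half of the argument, $\mu(f_{1}\otimes f_{n-1})$ and $\mu(f_{n-1}\otimes f_{1})$
  take the place of the terms with indices $(1,n-1)$ and $(0,n-1)$.
\end{proof}

\section{The \texorpdfstring{$\Ainf$}{A-infinity}-structure on the two-sided bar construction}
\label{sec:main}

\subsection{Definition of maps}

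Let $A'\leftarrow A\to A''$ be morphisms of hgas. We abbreviate
\begin{equation*}
  H=\BB A',
  \qquad
  P=\BB(A',A',\kk),
  \qquad
  M=\BB(\kk,A,A''),
  \qquad
  N=\BB(A',A,A''),
\end{equation*}
so that $P=A'\otimes H$ and $N=A'\otimes M$ as graded modules.

If $u$ is a map defined on~$P^{\otimes n}$, or on~$N^{\otimes n}$ in the case $A'=A$, we put
\begin{equation}
  K(u)=(-1)^{|u|}\,u\,\bigl(1^{\otimes(n-1)}\otimes\sigma\bigr).
\end{equation}
Starting from the naive product $\nu(a\otimes\xi,b\otimes\eta)=a\,\epsilon(b)\otimes\xi\eta$,
we recursively define operations on~$P$ by
\begin{equation}
  \label{eq:def-m}
  m_{2}=\nu-K(d(\nu)),
  \qquad
  m_{n}=K(O_{n})\quad\text{for $n\ge3$.}
\end{equation}
With the linear map $\pi=1\otimes\epsilon\colon P\to A'$, the operations on~$N$ are
\begin{multline}
  \label{eq:def-mN}
  m_{n}(a_{1}\otimes v_{1},\dots,a_{n}\otimes v_{n}) \\
  \eqKS \pi\,m_{n}\bigl(a_{1}\otimes v_{1}^{(1)},\dots,a_{n}\otimes v_{n}^{(1)}\bigr)\otimes v_{1}^{(2)}\cdots v_{n}^{(2)}.
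\end{multline}
Finally, if $A'=A$, we extend $f_{1}\colon N\to A''$ by
\begin{equation}
  \label{eq:def-f}
  f_{n}=K(Q_{n})\quad\text{for $n\ge2$.}
\end{equation}
All these maps are built from natural ones, so they are natural in the triple $(A',A,A'')$.

\subsection{Two lemmas}

The first lemma applies in particular to~$P$, for which $e\cdot A''$ is to be read as~$\kk\,e$.

\begin{lemma}
  \label{thm:K}
  Let $u$ be a cycle defined on $\BB(A,A,A'')^{\otimes n}$ that vanishes whenever its last argument lies in~$e\cdot A''$.
  Then $d(K(u))=u$. If $u$ is normalized, then so is $K(u)$.
\end{lemma}

\begin{proof}
  We have $d(K(u))=u\,(1^{\otimes(n-1)}\otimes d(\sigma))=u$ by~\eqref{eq:contraction}, and $\sigma e=0$.
\end{proof}

The complex~$P$ is a right dg $H$-comodule via $\delta=1\otimes\Delta\colon x\mapsto x^{(1)}\otimes x^{(2)}$.
We say that $u\colon P^{\otimes n}\to P$ is \emph{colinear} if
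\begin{equation}
  \label{eq:colinear}
  \delta\,u(x_{1},\dots,x_{n}) \eqKS u\bigl(x_{1}^{(1)},\dots,x_{n}^{(1)}\bigr)\otimes x_{1}^{(2)}\cdots x_{n}^{(2)}.
\end{equation}
Since $\delta$ is a chain map and $H$ a dga, colinear maps are closed under taking differentials
and under substitution into one another. The product~$\nu$ is colinear because $H$ is a bialgebra.

\begin{lemma}
  \label{thm:colinear}
  If $u\colon P^{\otimes n}\to P$ is colinear and vanishes whenever its last argument is~$e$, then $K(u)$ is colinear.
\end{lemma}

\begin{proof}
  The word $Sx=[\bar a|a_{1}|\dots|a_{k}]$ is cut either before or after its first letter. Hence
  \begin{equation}
    \label{eq:Delta-S}
    \Delta\,Sx=(S\otimes1)\,\delta x+\one\otimes Sx,
    \qquad
    \delta\,\sigma x=(\sigma\otimes1)\,\delta x+e\otimes Sx.
  \end{equation}
  Substitute $\sigma x_{n}$ for~$x_{n}$ in~\eqref{eq:colinear}.
  By assumption the term $e\otimes Sx_{n}$ does not contribute, and what is left is \eqref{eq:colinear} for~$K(u)$.
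\end{proof}

\subsection{Proof of the \texorpdfstring{$\Ainf$}{A-infinity}-property}

\begin{proposition}
  \label{thm:acyclic}
  The maps~\eqref{eq:def-m} are colinear and make $P$ an augmented $\Ainf$-algebra. Moreover,
  \begin{equation}
    \label{eq:m2}
    m_{2}(a\otimes\xi,y) \eqKS \nu(a\otimes\xi,y)+a\,\EE\bigl(\xi^{(1)},S(y^{(1)})\bigr)\otimes\xi^{(2)}y^{(2)}.
  \end{equation}
\end{proposition}

\begin{proof}
  From $\nu(x,e)=x$ we get $d(\nu)(x,e)=0$. Both lemmas thus apply to the cycle $u=d(\nu)$
  and show that $m_{2}=\nu+d(\nu)(1\otimes\sigma)$ is a colinear chain map.
  Since $H$ is a dga and $\epsilon\,t=0$, we have
  \begin{equation}
    d(\nu)(a\otimes\xi,1\otimes\eta) \eqKS
    a\,t(\xi^{(1)}\eta^{(1)})\otimes\xi^{(2)}\eta^{(2)} - a\,t(\xi^{(1)})\otimes\xi^{(2)}\eta.
  \end{equation}
  Take $\eta=Sy$ and use~\eqref{eq:Delta-S}. The summand $\one\otimes Sy$ of~$\Delta\eta$ cancels the second term,
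  and we obtain~\eqref{eq:m2}. This formula shows that $\epsilon$ is multiplicative, that $m_{2}(x,e)=x$ and that
  $m_{2}(e,b\otimes\eta)=\epsilon(b)\otimes\eta+\bar b\otimes\eta=b\otimes\eta$.

  Now let $n\ge3$ and assume that $m_{2},\dots,m_{n-1}$ have the required properties.
  Then $O_{n}$ is colinear, and it is a normalized cycle by Lemma~\ref{thm:obstruction}.
  By Lemmas~\ref{thm:K} and~\ref{thm:colinear}, the map $m_{n}=K(O_{n})$ is normalized and colinear and satisfies $d(m_{n})=O_{n}$.
  Finally, $\epsilon\,O_{3}=0$ because $\kk$ is associative,
  and $\epsilon\,O_{n}=0$ for $n>3$ because each term involves some~$m_{k}$ with $k\ge3$. Hence $\epsilon\,m_{n}=0$.
\end{proof}

\begin{theorem}
  \label{thm:two-sided}
  The maps~\eqref{eq:def-mN} make $\BB(A',A,A'')$ an augmented $\Ainf$-algebra, and $m_{2}$ is the Carlson--Franz product.
\end{theorem}

\begin{proof}
  Both maps
  \begin{equation}
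    \delta\otimes1,\ 1\otimes\rho\colon P\otimes M\to P\otimes(H\otimes M)
  \end{equation}
  are strict morphisms of $\Ainf$-algebras, the first by colinearity and the second because $\rho$ is a morphism of dgas.
  Their equalizer~$Z$ contains $e\otimes1_{M}$ and is therefore an augmented $\Ainf$-subalgebra of $P\otimes M$.

  Since $M$ is a dg comodule, $j=1_{A'}\otimes\rho\colon N\to P\otimes M$ is a chain map with values in~$Z$,
  and $(\pi\otimes1)\,j=1$. Conversely, let $z\in Z$.
  Applying $\pi\otimes1\otimes1$ to $(\delta\otimes1)\,z=(1\otimes\rho)\,z$ gives $z=j\,(\pi\otimes1)\,z$.
  So $j$ identifies the complex~$N$ with~$Z$.
  The operations induced on~$N$ are $(\pi\otimes1)\,m_{n}\,j^{\otimes n}$, which is~\eqref{eq:def-mN};
  the unit is~$e$ and the augmentation is~$\epsilon$.
  Inserting \eqref{eq:m2} into~\eqref{eq:def-mN} gives~\eqref{eq:CF}.
\end{proof}

\begin{remark}
  We have only used that $\BB A'$ is a dg bialgebra with unit~$\one$
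  and that $M$ is an augmented dga with a coaction $M\to\BB A'\otimes M$ that is a morphism of dgas.
  The twisted tensor product of any such pair $A'$,~$M$ is therefore an augmented $\Ainf$-algebra.
\end{remark}

\subsection{The augmentation map}

\begin{proposition}
  \label{thm:morphism}
  For $A'=A$, the maps~\eqref{eq:def-f} extend $f_{1}$ to an augmented $\Ainf$-morphism $\BB(A,A,A'')\Rightarrow A''$.
\end{proposition}

\begin{proof}
  By \eqref{eq:KS} and~\eqref{eq:def-mN}, each~$m_{n}$ is right $A''$-linear in its last argument.
  Let $n\ge2$ and assume that $f_{1},\dots,f_{n-1}$ have the required properties and are $A''$-linear in the same sense.
  Then $Q_{n}$ is $A''$-linear, and it is a normalized cycle by Lemma~\ref{thm:obstruction}.
  It thus vanishes if the last argument lies in~$e\cdot A''$.
  By Lemma~\ref{thm:K}, the map $f_{n}=K(Q_{n})$ is normalized and satisfies $d(f_{n})=Q_{n}$.
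  It is $A''$-linear because $\sigma$ is.
  The two terms of~$\epsilon\,Q_{2}$ cancel, and for $n>2$ each term of~$\epsilon\,Q_{n}$ vanishes. Hence $\epsilon f_{n}=0$.
\end{proof}

In the setting of Theorem~\ref{thm:main}\,(ii), the map $\BB(A',A,A'')\to\BB(\tilde A,\tilde A,\tilde A)$
is a strict morphism by naturality.
Composing it with the morphism $\BB(\tilde A,\tilde A,\tilde A)\Rightarrow\tilde A$ just constructed gives the desired~$f$.

\subsection{Closed formulas}

It remains to unwind the recursions. On~$P$, and on~$N$ if $A'=A$, define
\begin{equation}
  h=m_{2}\,(1\otimes\sigma),
  \qquad
  h_{1}=1,
  \qquad
  h_{n}=h_{n-1}\,\bigl(1^{\otimes(n-2)}\otimes h\bigr).
\end{equation}
By \eqref{eq:m2} and~\eqref{eq:CF} we simply have $h(a\otimes v,y)\eqKS a\otimes v\cdot Sy$.
The following formulas are the ones by which $m_{n}$ and~$f_{n}$ are defined in~\cite[Sec.~3.1]{Franz:em}.
Together with \eqref{eq:KS} and~\eqref{eq:CF}, they complete the proof of Theorem~\ref{thm:main}.

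\begin{proposition}
  \label{thm:closed}
  We have $f_{n}=f_{1}\,h_{n}$ for $n\ge1$, and for $n\ge3$
  \begin{multline*}
    m_{n}(a_{1}\otimes v_{1},\dots,a_{n}\otimes v_{n}) \\
    \eqKS a_{1}\,\EE\Bigl(v_{1}^{(1)},S\,h_{n-1}\bigl(a_{2}\otimes v_{2}^{(1)},\dots,a_{n}\otimes v_{n}^{(1)}\bigr)\Bigr)
    \otimes v_{1}^{(2)}\cdots v_{n}^{(2)}.
  \end{multline*}
\end{proposition}

\begin{proof}
  By \eqref{eq:contraction} and the definitions \eqref{eq:def-m}--\eqref{eq:def-f},
  the maps~$m_{k}$ with $k\ge3$ and~$f_{k}$ with $k\ge1$ vanish if their last argument lies in the image of~$\sigma$.
  Hence only the term of~$Q_{n}$ with $(i,l)=(n-2,2)$ contributes to~$K(Q_{n})$.
  Its sign is $(-1)^{2-n}(-1)^{n-2}=1$, so that $f_{n}=f_{n-1}(1^{\otimes(n-2)}\otimes h)=f_{1}h_{n}$.

  Likewise, only the terms with $(i,l)=(n-2,2)$ and $(0,n-1)$ contribute to~$K(O_{n})$ on~$P$.
  The first has sign $-(-1)^{3-n}(-1)^{n-2}=1$. The second takes values in the image of~$h$, and $\pi h=0$. Thus
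  \begin{equation}
    \pi\,m_{n}=\pi\,m_{n-1}\bigl(1^{\otimes(n-2)}\otimes h\bigr)=\pi\,m_{2}\,(1\otimes h_{n-1}).
  \end{equation}
  By~\eqref{eq:m2} we have $\pi\,m_{2}(a\otimes\xi,y)\eqKS a\,\epsilon(\xi)\,\epsilon(y)+a\,\EE(\xi,Sy)$,
  and $\epsilon\,h_{n-1}=0$ for $n\ge3$. Now use~\eqref{eq:def-mN}.
\end{proof}

\section{The Eilenberg--Moore theorem}
\label{sec:em}

Let $\tilde E$ be the pull-back of a Serre fibration $E\to B$ with fibre~$F$ along $X\to B$, with all spaces and maps pointed.
Normalized singular cochains turn the pull-back square into a commutative square of hgas.
For any~$\kk$, Theorem~\ref{thm:main} therefore extends \eqref{eq:em-map} to a natural augmented $\Ainf$-morphism
\begin{equation}
  f\colon\BB\bigl(C^{*}(X),C^{*}(B),C^{*}(E)\bigr)\Rightarrow C^{*}(\tilde E).
\end{equation}
We recover \cite[Thm.~4.1]{Franz:em}.

\begin{corollary}
  Let $\kk$ be a principal ideal domain, let $B$ and~$X$ be path-connected, and let $\pi_{1}(B)$ act trivially on~$H^{*}(F)$.
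  If $H^{*}(F)$ is of finite type over~$\kk$, or if $H^{*}(B)$ and~$H^{*}(X)$ are,
  then $f$ is a quasi-isomorphism of $\Ainf$-algebras.
\end{corollary}

\begin{proof}
  Under these hypotheses \eqref{eq:em-map} is a quasi-isomorphism by the classical Eilenberg--Moore theorem,
  see \cite[Ch.~3]{GugenheimMay} and \cite[proof of Thm.~A.27]{CF}.
\end{proof}

\section{Comparison of the two shc structures on cochains}
\label{sec:shc}

An shc structure on a dga~$A$ is an $\Ainf$-morphism $A\otimes A\Rightarrow A$ extending the product.
We recall the two structures in Theorem~\ref{thm:shc}. Their signs will play no role.

By~\cite[Prop.~4.1]{Franz:shc}, an hga has a natural shc structure with components
\begin{multline}
  \label{eq:Phihga}
  \Phihga_{n}(a_{1}\otimes b_{1},\dots,a_{n}\otimes b_{n}) \\
  = \sum\pm E_{j_{1}}(a_{1};b_{1},\dots,b_{j_{1}})\cdots E_{j_{n}}(a_{n};b_{n-j_{n}},\dots,b_{n-1})\,b_{n}.
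\end{multline}
Here $E_{0}(a)=a$, and the sum is over all $j_{1}+\dots+j_{n}=n-1$ with $j_{1}+\dots+j_{s}<s$ for all~$s$.
On cochains, $E_{k}$ is the transpose of the interval cut operation $(1,2,1,3,\dots,1,k+1,1)$ of~\cite{BergerFresse}.

For simplicial sets $X$ and~$Y$, let $\nabla$ be the shuffle map and $\AW$ the Alexander--Whitney map.
As in~\cite{Franz:em}, we use the opposite Eilenberg--Mac\,Lane homotopy \cite[Sec.~4]{Franz:szczarba},
which is given on an $m$-simplex of $X\times Y$ by
\begin{equation}
  \label{eq:chi}
  \chi(x,y)=\sum\pm\bigl(s_{\beta}\,\partial_{p+1}\cdots\partial_{p+q}\,x,\;
  s_{p+q+1}\,s_{\alpha}\,\partial_{0}\cdots\partial_{p-1}\,y\bigr).
\end{equation}
The sum is over $p,q\ge0$ with $p+q<m$ and over all partitions $\alpha\sqcup\beta=\{0,\dots,p+q\}$ with $|\beta|=q+1$,
and $s_{\alpha}$,~$s_{\beta}$ are the corresponding iterated degeneracies. One has
\begin{equation}
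  \label{eq:ez}
  d(\chi)=\nabla\,\AW-1,
  \qquad
  \chi\,\nabla=0,
  \qquad
  \chi\,\chi=0.
\end{equation}
Gugenheim--Munkholm~\cite[Thm.~4.1]{GugenheimMunkholm} extend the cross product~$G_{1}$ to an $\Ainf$-morphism
$G\colon C^{*}(X)\otimes C^{*}(Y)\Rightarrow C^{*}(X\times Y)$ by a recursion of the form
\begin{equation}
  \label{eq:GM}
  G_{n}=\chi^{*}\sum_{l=1}^{n-1}\pm\,\mu\,(G_{l}\otimes G_{n-l}).
\end{equation}
Their shc structure~$\PhiGM$ is $G$ for $X=Y$, followed by restriction to the diagonal.

Let $F$ be the composition of $p_{X}^{*}\otimes p_{Y}^{*}$ with the morphism~$\Phihga$ for $C^{*}(X\times Y)$,
where $p_{X}$ and~$p_{Y}$ are the projections. By naturality, Theorem~\ref{thm:shc} follows from $F=G$.
Franz proves this equality by evaluating \eqref{eq:GM} and comparing terms and signs.
We use instead the familiar principle that such a recursion is characterized by side conditions.
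All that is needed then is a degeneracy argument of the kind found in \cite[Sec.~5]{HPST} and \cite[Lemma~6.3]{Franz:em}.

\begin{lemma}
  \label{thm:vanishing}
  For $n\ge2$ we have $\nabla^{*}F_{n}=0$ and $\chi^{*}F_{n}=0$.
\end{lemma}

\begin{proof}
  Let $z$ be an $r$-simplex of $X\times Y$. Call the step from $i$ to~$i+1$ \emph{vertical}
  if $p_{X}(z)$ lies in the image of~$s_{i}$, and \emph{horizontal} if $p_{Y}(z)$ does.
  By~\eqref{eq:Phihga}, the value of $F_{n}(a_{1}\otimes b_{1},\dots,a_{n}\otimes b_{n})$ on~$z$
  is a sum over cuts of $[0,r]$ into intervals labelled by the $a$'s and the~$b$'s.
  The last interval has label~$b_{n}$.
  Each of the $n-1\ge1$ other $b$-intervals is \emph{enclosed}, meaning that its two neighbours have the same label~$a_{k}$.

  Suppose that some cut gives a non-zero term. The $a$'s are normalized cochains on~$X$ and the $b$'s on~$Y$.
  Hence no $a$-interval contains a vertical step, and no $b$-interval a horizontal one.
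  Moreover, an enclosed interval contains a step that is not vertical,
  for otherwise $a_{k}$ would be evaluated on a degenerate simplex.
  So every enclosed interval contains a step that is neither vertical nor horizontal.

  If $z$ occurs in the shuffle map, then there is no such step.
  If $z$ is a summand in~\eqref{eq:chi}, then the steps starting in~$\beta\ne\varnothing$ are vertical,
  and those starting in $\alpha\cup\{p+q+1\}$ are horizontal.
  A step starting in~$\beta$ lies in a $b$-interval, which cannot contain the step starting at $p+q+1$.
  This interval is therefore not the last one, and each of its steps is vertical or horizontal.
  In both cases we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shc}]
  We have $F_{1}=G_{1}$. Let $n\ge2$ and assume $F_{k}=G_{k}$ for $k<n$.
  Then $u=F_{n}-G_{n}$ is a cycle, since $F$ and~$G$ are $\Ainf$-morphisms with the same~$Q_{n}$.
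  By Lemma~\ref{thm:vanishing}, \eqref{eq:ez} and~\eqref{eq:GM}, both $\nabla^{*}u$ and~$\chi^{*}u$ vanish. Therefore
  \begin{equation*}
    u=(1-\AW^{*}\nabla^{*})\,u=\pm\,d(\chi^{*})\,u=\pm\,d(\chi^{*}u)=0. \qedhere
  \end{equation*}
\end{proof}

From Theorem~\ref{thm:shc}, Franz deduces in a few lines that the Carlson--Franz product
induces the classical product on the differential torsion product \cite[Sec.~7]{Franz:em}.
We have no simplification of that step to offer.

\end{document}
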